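\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\DET}{\mathrm{DET}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\lD}{\underline{D}}
\newcommand{\ld}{\underline{d}}
\newcommand{\ud}{\,\mathrm{d}}
\allowdisplaybreaks

\title{Constant bounds on the revenue gap of two-part tariffs\\for selling a divisible item}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bandwidth and computing capacity are sold in fractions, to buyers whose private information is a whole concave valuation function. Caragiannis, Jiang, and Kerentzis proposed a Bayesian model for this task, in which each marginal value has a regular distribution and the marginals of a buyer may be arbitrarily correlated. They showed that linear pricing can lose a factor of $\Omega(\ln\kappa)$ against an ex-ante benchmark, where $\kappa$ measures the curvature of the valuations. We prove that entry fees remove this loss. A common price per unit and one fee per buyer collect a $1/7.6$ fraction of the benchmark, for every $\kappa$ and any number of buyers. One sample from each buyer's distribution suffices for a constant fraction. With strongly regular marginals, these tariffs earn a constant fraction of the revenue of the optimal Bayesian mechanism. A one-sample auction does the same under any convex packing constraint, such as the link capacities of a network. With merely regular marginals, the gap to the best deterministic truthful mechanism is $\Theta(\ln\ln\kappa)$, which separates utility-maximizing from shortsighted buyers. Finally, with a reserve and entry fees, the proportional mechanism earns a constant fraction of the benchmark in every Bayes-Nash equilibrium.
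\end{abstract}

\section{Introduction}
A seller of one indivisible item loses little by keeping things simple. Myerson's optimal auction~\cite{M81} treats each buyer according to the distribution of her value. Yet, when the values are independent and regular, a single posted price collects a constant fraction of the optimal revenue~\cite{AHNPY19,JLQTX19}. In other words, posted pricing has a constant \emph{revenue gap}. A constant gap is possible even when the seller knows each distribution only through one sample~\cite{DRY15}.

Much less is known when the item is \emph{divisible}. A buyer (or \emph{agent}) is then described by a concave function, which gives her value for each fraction of the item. This is a multi-parameter problem, and the optimal mechanism has no known simple form. The usual approximation results for multi-parameter problems assume that the values of an agent for different items are independent. That assumption is unsuitable here, since concavity forces each marginal value to exceed the later ones.

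Caragiannis, Jiang, and Kerentzis~\cite{CJK} introduced a model that needs no such independence. Each agent draws an arbitrary concave function, and the only distributional requirement is that her marginal value at each point is regular. As a benchmark, they use an ex-ante relaxation of the revenue obtainable from \emph{shortsighted} agents, who stop buying as soon as the marginal price exceeds their marginal value. For \emph{linear pricing}, which charges a fixed price per unit, they prove a gap of $\bigO(\min\{\ln\kappa+\ln n,\kappa^2\})$. Here $n$ is the number of agents and $\kappa$ bounds the ratio of an agent's initial marginal to her total value (IMOTV). They also prove a lower bound of $\Omega(\ln\kappa)$, which holds already for one agent.

So the constant gap that motivated their work is not attained by linear pricing. Is it attained by another simple pricing scheme? Can the benchmark be replaced by the revenue of an optimal mechanism? They further ask whether utility-maximizing agents can be separated from shortsighted ones, and whether their benchmark leads to revenue guarantees for the proportional mechanism. We address these four questions.

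\subsection{Our contribution and techniques}
We study \emph{two-part tariffs}, in which an agent pays an entry fee for the right to buy at a fixed price per unit. The price is common to all agents and the fees are personal.

Our main result is that two-part tariffs have a revenue gap of at most $7.6$ against the benchmark of~\cite{CJK}, under their regularity assumption (Theorem~\ref{thm:main}). The bound depends on neither $\kappa$ nor $n$, and it holds for every arrival order. The gap stays constant when the seller has just one sample from each agent's distribution (Theorem~\ref{thm:sample}). For identically distributed agents, this gives a truthful mechanism with a constant gap that needs no prior information (Corollary~\ref{cor:iid}).

Second, we compare to all mechanisms. If the marginals are $\alpha$-strongly regular, two-part tariffs earn an $\Omega(\alpha)$ fraction of the optimal social welfare (Theorem~\ref{thm:strong}). Hence they earn this fraction of the revenue of every Bayesian mechanism, including those that sell lotteries. A one-sample auction has the same guarantee when the fractions are subject to any convex packing constraint (Theorem~\ref{thm:convex}). For marginals with monotone hazard rate, its gap is at most $16$ in every network.

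Third, we determine what happens under regularity alone when the competing mechanism faces utility-maximizing agents. The best deterministic truthful mechanism earns at most $\bigO(\ln\ln\kappa)$ times the revenue of two-part tariffs, and at most $\bigO(\ln\ln\kappa)$ times the shortsighted benchmark. Both bounds are tight (Theorems~\ref{thm:loglog} and~\ref{thm:lower}). The two agent models are therefore separated, but only by a doubly logarithmic factor.

Fourth, we show that the proportional mechanism, equipped with a reserve and entry fees, earns at least $1/24$ of the benchmark in every Bayes-Nash equilibrium (Theorem~\ref{thm:kelly}).

The constant bounds share one idea. We view the marginal at each point as a small single-parameter buyer. An inequality in the style of Bulow and Klemperer~\cite{BK96} bounds the revenue available from this buyer by two terms. The first is what the price per unit collects. The second is the smaller of two independent draws of her surplus. Since the minimum is superadditive, the second terms add up to at most the smaller of two draws of the agent's \emph{total} surplus, whatever the correlation. An entry fee equal to the surplus of one draw collects half of this amount. This step replaces the concentration arguments through which independence usually enters.

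Two limitations should be kept in mind. The agents who face our tariffs are ordinary utility maximizers; shortsighted behavior appears only in the benchmark, as a shortsighted agent would not pay a fee. Also, for marginals that are regular but not strongly regular, we give no guarantee against mechanisms that sell lotteries.

\subsection{Related work}
The closest work is~\cite{CJK}, from which we take the model, the ex-ante benchmark, and three auxiliary inequalities that we credit where they are used. The shortsighted benchmark is closely related to the demand-profile method of Wilson~\cite{W93}, and two-part tariffs are classical in economics~\cite{O71}. For $m$ identical units and unit-demand agents, Jin et al.~\cite{JJLZ22} prove that anonymous pricing has a gap of $\Theta(\ln m)$. Devanur et al.~\cite{DHP20} find the optimal mechanism for one agent with a constant marginal value up to a private capacity, under a regularity condition. Chawla et al.~\cite{CRTT22} give an approximation scheme for pricing ordered items to one agent.

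Entry fees are a standard tool for agents with \emph{independent} item values. They have been combined with second-price auctions~\cite{Y15,CDW16}, with sequential posted prices~\cite{CM16,CZ17}, and with non-truthful auctions~\cite{DFLSV22,CLW23}. Goldner and Karlin~\cite{GK16} set the fee from a sample in that setting. Our mechanisms have the same shape, and what is new is their analysis under arbitrary correlation. Without distributional assumptions, correlation makes the optimal revenue inapproximable by deterministic mechanisms, even for two items~\cite{HN19}. Babaioff et al.~\cite{BFGLT20} use assumptions on the marginals alone to price for one unit-demand agent, with a worst-case objective over correlations. Theorems~\ref{thm:sample} and~\ref{thm:convex} extend the single-parameter approach of~\cite{HR09,DRY15}, and strong regularity is due to Cole and Roughgarden~\cite{CR14}.

Recent work on divisible items includes prophet inequalities for social welfare, with known distributions~\cite{OSS26} and with one sample~\cite{CD26}. The proportional mechanism~\cite{K97} has also been analyzed mainly for welfare~\cite{JT04,ST13,CV16}. Hartline et al.~\cite{HHT14} bound the price of anarchy for revenue in single-parameter auctions.

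\subsection{Roadmap}
Section~\ref{sec:prelim} defines the model, the tariffs, and the benchmarks. Section~\ref{sec:single} develops the main inequality and applies it to one agent. The constant gap for many agents is proved in Section~\ref{sec:multi}. Sections~\ref{sec:strong} and~\ref{sec:det} compare to all mechanisms and to deterministic mechanisms, respectively. Section~\ref{sec:kelly} treats the proportional mechanism, and Section~\ref{sec:open} lists extensions and open problems.

\section{Concepts, techniques, and notation}\label{sec:prelim}
There are $n$ agents, indexed by $[n]=\{1,\dots,n\}$. A \emph{valuation function} is a continuous, non-decreasing, concave function $v:[0,1]\to\mathbb{R}_{\geq0}$ with $v(0)=0$. Its \emph{marginal} $v'(x)$ is the left derivative for $x>0$ and the right derivative for $x=0$. The set $\calV_\kappa$ consists of the valuation functions with $v'(0)\leq\kappa v(1)$. Only Section~\ref{sec:det} assumes a bound on $\kappa$.

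Agent $i$ draws $v_i$ from a distribution $\F_i$, independently of the others. Her utility is her value minus her payment. Throughout, $s_i$ denotes a further independent draw from $\F_i$.

At a price of $p\geq0$ per unit, the \emph{surplus} of an agent is
\[
u(v,p)=\max_{x\in[0,1]}\{v(x)-px\}=\int_0^1(v'(x)-p)^+\ud x .
\]
The largest maximizer $D(v,p)$ is the length of the set $\{x:v'(x)\geq p\}$. The smallest maximizer $\lD(v,p)$ is the length of $\{x:v'(x)>p\}$. Let $d(p)=\sum_i\E[D(v_i,p)]$ and $\ld(p)=\sum_i\E[\lD(v_i,p)]$. The function $d$ is left-continuous and decreases from $d(0)=n$ towards $0$, and $\ld(p)$ is its right limit at $p$. We have $\min\{1,\sum_iz_i\}\geq1-\prod_i(1-z_i)$ for $z_i\in[0,1]$. So, as in~\cite{CJK}, independence gives
\begin{equation}\label{eq:sold}
\E\Big[\min\Big\{1,\sum_{i}D(v_i,p)\Big\}\Big]\geq1-e^{-d(p)},
\end{equation}
and the same holds for $\lD$ and $\ld$.

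For a non-negative random variable $X$, let $G(p)=\Pr[X\geq p]$ and $P(q)=\sup\{p:G(p)\geq q\}$. The variable is \emph{regular} if its revenue-quantile curve $qP(q)$ is concave on $(0,1]$. Equivalently, the function $1/G:[0,\infty)\to[1,\infty]$ is convex. For $\alpha\in(0,1)$, it is \emph{$\alpha$-strongly regular} if $G^{\alpha-1}$ is convex. For smooth distributions, this says that the virtual value has slope at least $\alpha$~\cite{CR14}. Strong regularity implies regularity. A monotone hazard rate, i.e., log-concavity of $G$, implies $\alpha$-strong regularity for every $\alpha$.

We write $G_{i,x}$ and $P_{i,x}$ for the functions that correspond to $X=v_i'(x)$. The \emph{marginals are regular} if $v_i'(x)$ is regular for all $i\in[n]$ and $x\in(0,1]$, and similarly for strong regularity. Nothing is assumed about the joint distribution of the marginals at different points.

\subsection{Two-part tariffs}
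A \emph{two-part tariff} consists of a price $p$ and fees $f_1,\dots,f_n\geq0$. The agents arrive in an arbitrary fixed order. Suppose that a fraction $r_i$ of the item remains when agent $i$ arrives. She may leave, or she may pay $r_if_i$ and then buy any fraction up to $r_i$ at $p$ per unit. Linear pricing is the case of zero fees. An indifferent agent follows the seller's instruction; by default, she enters and buys the largest optimal fraction.

By concavity, buying $r_iD(v_i,p)$ gives a surplus of at least $r_iu(v_i,p)$. Hence,
\begin{equation}\label{eq:enter}
\text{agent $i$ pays her fee whenever }u(v_i,p)\geq f_i .
\end{equation}
To choose the fees, we use the following consequence of symmetry. If $U$ and $\widetilde U$ are independent, identically distributed, and non-negative, then
\begin{equation}\label{eq:fee}
\E\big[\widetilde U\cdot\one\{U\geq\widetilde U\}\big]\geq\tfrac12\,\E\big[\min\{U,\widetilde U\}\big].
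\end{equation}
In particular, $\sup_{f\geq0}f\Pr[U\geq f]$ is at least the right-hand side.

\subsection{Three benchmarks}
The \emph{ex-ante benchmark} of~\cite{CJK} is
\[
\EA=\sup\Big\{\sum_{i}\int_0^1q_i(x)\,P_{i,x}(q_i(x))\ud x\ :\ \sum_{i}\int_0^1q_i(x)\ud x\leq1\Big\},
\]
where each $q_i:[0,1]\to[0,1]$ is non-increasing and the integrand is $0$ when $q_i(x)=0$. It is shown there that $\EA$ bounds the revenue of arbitrary pricing functions from shortsighted agents.

We denote by $\DET$ the supremum of the expected revenue over deterministic mechanisms that are truthful in dominant strategies and ex-post individually rational. It also bounds random choices among such mechanisms. In particular, it bounds every scheme that offers personal, adaptively chosen pricing functions to utility-maximizing agents.

We denote by $\SW$ the expected maximum of $\sum_iv_i(x_i)$ over feasible allocations. It bounds the revenue of every individually rational mechanism, whether randomized or not, and whether its incentives are Bayesian or dominant.

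\subsection{A common upper bound}
We will relate all three benchmarks to one quantity. For $\lambda\geq0$, define
\[
R_{i,x}(\lambda)=\sup_{p>\lambda}p\,G_{i,x}(p),\qquad
B(\lambda)=\lambda+\sum_{i}\int_0^1R_{i,x}(\lambda)\ud x,\qquad
B=\inf_{\lambda\geq0}B(\lambda).
\]
By concavity, $R_{i,x}(\lambda)$ is non-increasing in $x$. To avoid degenerate cases, we assume that $0<B<\infty$.

\begin{lemma}\label{lem:EA}
It holds that $\EA\leq B$. If the marginals are regular, then also $B\leq3\,\EA$.
\end{lemma}

\begin{proof}
Let $q>0$ and $p=P_{i,x}(q)$, so that $q\leq G_{i,x}(p)$. Then $qp\leq\lambda q$ if $p\leq\lambda$, and $qp\leq R_{i,x}(\lambda)$ otherwise. Integrating and using the constraint on the $q_i$'s gives $\EA\leq B(\lambda)$ for every $\lambda$.

For the second claim, choose $\lambda$ with $d(\lambda)\geq1\geq\ld(\lambda)$. The feasible solution $q_i(x)=G_{i,x}(\lambda)/d(\lambda)$ shows that $\lambda\leq\EA$. Next, let $\bar q_i(x)=\Pr[v_i'(x)>\lambda]$. The solution $q_i(x)=\min\{1/2,\bar q_i(x)\}$ is also feasible. The revenue-quantile curve is concave and non-negative. So its value at $q_i(x)$ is at least half of its supremum over $(0,\bar q_i(x)]$, and this supremum is at least $R_{i,x}(\lambda)$. Hence, $B(\lambda)-\lambda\leq2\,\EA$.
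\end{proof}

\section{Warming up: the single-agent case}\label{sec:single}
We begin with two lemmas that are used throughout the paper. The first concerns one marginal.

\begin{lemma}\label{lem:one}
Let $X$ be regular, let $\widetilde X$ be an independent copy, and let $\lambda\geq0$. Then
\[
\sup_{p>\lambda}p\,G(p)\leq\lambda\Pr[X>\lambda]+\E\big[(\min\{X,\widetilde X\}-\lambda)^+\big].
\]
\end{lemma}

\begin{proof}
Fix $p>\lambda$ with $G(p)>0$ and define $\beta\geq0$ by $G(p)=1/(1+\beta p)$. Since $1/G$ is convex and equals $1$ at $0$, we have $G(t)\geq1/(1+\beta t)$ for $t\in[0,p]$. (This is the geometric lemma of~\cite{CJK}.) Letting $t$ decrease to $\lambda$ gives $\Pr[X>\lambda]\geq1/(1+\beta\lambda)$. The expectation in the statement equals $\int_\lambda^\infty G(t)^2\ud t$. Hence, the right-hand side is at least
\[
\frac{\lambda}{1+\beta\lambda}+\int_\lambda^p\frac{\ud t}{(1+\beta t)^2}=\frac{p}{1+\beta p}=p\,G(p).\qedhere
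\]
\end{proof}

The second lemma adds up the marginals of each agent. Define
\[
M_i(\lambda)=\E\big[\min\{u(v_i,\lambda),u(s_i,\lambda)\}\big]\qquad\text{and}\qquad M(\lambda)=\sum_iM_i(\lambda).
\]

\begin{lemma}\label{lem:sum}
If the marginals are regular, then $B\leq\lambda+\lambda\,\ld(\lambda)+M(\lambda)$ for every $\lambda\geq0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:one} with $X=v_i'(x)$ and $\widetilde X=s_i'(x)$, and integrate over $x$. The first terms give $\lambda\,\E[\lD(v_i,\lambda)]$. For the second terms, every realization of $v_i$ and $s_i$ satisfies
\begin{equation}\label{eq:super}
\int_0^1\min\big\{(v_i'(x)-\lambda)^+,(s_i'(x)-\lambda)^+\big\}\ud x\leq\min\{u(v_i,\lambda),u(s_i,\lambda)\}.
\end{equation}
Summing over the agents bounds $B(\lambda)$, and hence $B$.
\end{proof}

For one agent, a fee is all that is needed.

\begin{theorem}\label{thm:single}
Consider a single agent with regular marginals. Offering her the whole item at the price $s_1(1)$ yields an expected revenue of at least $\EA/2$.
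\end{theorem}

\begin{proof}
We have $u(v,0)=v(1)$. By (\ref{eq:fee}), the revenue is at least $M(0)/2$. Lemmas~\ref{lem:EA} and~\ref{lem:sum} give $\EA\leq B\leq M(0)$.
\end{proof}

\section{The multi-agent case: a constant revenue gap}\label{sec:multi}
With many agents, the price per unit has two roles. It earns revenue when demand is high, and it preserves supply for the fee-paying agents when demand is low.

\begin{theorem}\label{thm:main}
For any number of agents with regular marginals, there is a two-part tariff whose expected revenue is at least $B/7.6\geq\EA/7.6$ in every arrival order.
\end{theorem}

\begin{proof}
Set the price per unit to $\lambda=0.4B$. We distinguish between two cases.

\paragraph{Case 1: $d(\lambda)\geq0.4$.} Charge no fees. By (\ref{eq:sold}), the expected revenue is at least
\[
0.4\,(1-e^{-0.4})\,B>0.1318B>B/7.6 .
\]

\paragraph{Case 2: $d(\lambda)<0.4$.} Lemma~\ref{lem:sum} gives $M(\lambda)\geq B-1.4\lambda=0.44B$. By (\ref{eq:fee}), we can choose fees with
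\[
\sum_if_i\Pr[u(v_i,\lambda)\geq f_i]\geq0.2195B .
\]
The remaining fraction $r_i$ is independent of $v_i$ and satisfies $r_i\geq1-\sum_{j\neq i}D(v_j,\lambda)$. Hence, $\E[r_i]\geq0.6$. By (\ref{eq:enter}), the expected revenue from the fees is at least $0.6\cdot0.2195B=0.1317B>B/7.6$.
\end{proof}

\subsection{One sample per agent}
Now suppose that the seller knows only the samples $s_1,\dots,s_n$. For a collection $w$ of valuation functions, define its \emph{clearing price} as
\[
\Lambda(w)=\max\Big\{p\geq0:\sum_jD(w_j,p)\geq1/2\Big\},
\]
with $\Lambda(w)=0$ if $w$ is empty. The clearing price cannot decrease when functions are added to $w$. Moreover, $\sum_j\lD(w_j,p)\leq1/2$ for every $p\geq\Lambda(w)$. The seller tosses a fair coin and uses one of the following tariffs.
\begin{enumerate}
\item The price is $\Lambda(s_1,\dots,s_n)$ and there are no fees.
\item Each agent is placed in a set $A$ independently with probability $1/2$, and only the agents in $A$ are served. The price is $p=\Lambda((s_j)_{j\notin A})$ and the fee of agent $i\in A$ is $f_i=u(s_i,p)$. An agent who enters is instructed to buy her smallest optimal fraction.
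\end{enumerate}

\begin{theorem}\label{thm:sample}
For agents with regular marginals, this mechanism has an expected revenue of at least $B/77\geq\EA/77$ in every arrival order.
\end{theorem}

\begin{proof}
Let $\lambda$ be a median of $\Lambda(v_1,\dots,v_n)$, and let $\Rev_1$ and $\Rev_2$ be the expected revenues of the two tariffs.

In the first tariff, the clearing prices of the agents and of the samples are independent and identically distributed. So, with probability at least $1/8$, both are at least $\lambda$ and the former is at least the latter. Half of the item or more is then sold at a price of at least $\lambda$. Hence, $\Rev_1\geq\lambda/16$.

For the second tariff, fix an agent $i$ and condition on $i\in A$. For $j\neq i$, let $w_j=v_j$ if $j\in A$ and $w_j=s_j$ otherwise. The collection $w=(w_j)_{j\neq i}$ is distributed as $(v_j)_{j\neq i}$ and is independent of $A$. With probability at least $1/2$, we have $\Lambda(w)\leq\lambda$. Given $w$, the sets $A\setminus\{i\}$ and $[n]\setminus A$ are exchangeable. So, with conditional probability at least $1/2$,
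\[
\Lambda\big((v_j)_{j\in A\setminus\{i\}}\big)\leq\Lambda\big((s_j)_{j\notin A}\big)=p .
\]
When both events occur, we have $p\leq\lambda$ and $r_i\geq1/2$. Neither these events nor $p$ and $r_i$ depend on $(v_i,s_i)$. By (\ref{eq:enter}) and (\ref{eq:fee}), agent $i$ then pays an expected fee of at least $M_i(p)/4\geq M_i(\lambda)/4$. Since $\Pr[i\in A]=1/2$, we obtain $\Rev_2\geq M(\lambda)/32$.

Finally, $\sum_i\lD(v_i,\lambda)\leq1/2$ with probability at least $1/2$. By (\ref{eq:sold}) for $\lD$, this implies $1-e^{-\ld(\lambda)}\leq3/4$, i.e., $\ld(\lambda)\leq\ln4$. Lemma~\ref{lem:sum} now yields
\[
B\leq16(1+\ln4)\,\Rev_1+32\,\Rev_2\leq77\cdot\frac{\Rev_1+\Rev_2}{2}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:iid}
There is a truthful mechanism that uses no information about the distribution and has an expected revenue of at least $B/231$ for any $n\geq2$ identically distributed agents with regular marginals.
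\end{cor}

\begin{proof}
Use the reports of $\lfloor n/2\rfloor$ agents, who receive and pay nothing, as samples for $\lfloor n/2\rfloor$ other agents. The tariff faced by an agent does not depend on her report. Since $n\leq3\lfloor n/2\rfloor$, restricting to the served agents divides $B(\lambda)$ by at most $3$, for every $\lambda$. Now apply Theorem~\ref{thm:sample}.
\end{proof}

\section{The multi-agent case: comparing to all mechanisms}\label{sec:strong}
Strong regularity lets us bound surplus in terms of revenue. The next lemma is a variant of the estimates in~\cite{CR14}.

\begin{lemma}\label{lem:tail}
If $X$ is $\alpha$-strongly regular and $\lambda\geq0$, then $\E[(X-\lambda)^+]\leq(2+2/\alpha)\sup_{p>\lambda}p\,G(p)$.
\end{lemma}

\begin{proof}
Denote the supremum by $R$, and let $\mu=\max\{\lambda,P(1/2)\}$. The left-hand side equals $\int_\lambda^\infty G(t)\ud t$. If $\mu>\lambda$, then $G(\mu)\geq1/2$, and so $\int_\lambda^\mu G(t)\ud t\leq\mu\leq2R$.

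Now take $z>\mu$ with $G(z)>0$. Then $G(z)<1/2$, and hence
\[
\theta:=1-G(z)^{1-\alpha}\geq(1-\alpha)(1-G(z))\geq(1-\alpha)/2 .
\]
The convex function $G^{\alpha-1}$ equals $1$ at $0$. For $t\geq z$, it lies above the line through its values at $0$ and $z$, i.e., $G(t)^{\alpha-1}\geq G(z)^{\alpha-1}(1+\theta(t-z)/z)$. Therefore,
\[
\int_z^\infty G(t)\ud t\leq G(z)\int_z^\infty\Big(1+\theta\,\frac{t-z}{z}\Big)^{-\frac1{1-\alpha}}\ud t=zG(z)\cdot\frac{1-\alpha}{\alpha\theta}\leq\frac{2R}{\alpha}.
\]
This bound is trivial if $G(z)=0$. The lemma follows by letting $z$ decrease to $\mu$.
\end{proof}

\begin{theorem}\label{thm:strong}
If the marginals are $\alpha$-strongly regular, then $\SW\leq(2+2/\alpha)B$. Consequently, the mechanisms of Section~\ref{sec:multi} earn an $\Omega(\alpha)$ fraction of the revenue of every individually rational mechanism.
\end{theorem}

\begin{proof}
Every feasible allocation satisfies $\sum_iv_i(x_i)\leq\lambda+\sum_iu(v_i,\lambda)$. Applying Lemma~\ref{lem:tail} to each marginal gives $\SW\leq(2+2/\alpha)B(\lambda)$ for every $\lambda$.
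\end{proof}

\subsection{Arbitrary convex constraints}
We now replace the constraint $\sum_ix_i\leq1$ by $(x_1,\dots,x_n)\in\mathcal X$, where $\mathcal X\subseteq[0,1]^n$ is non-empty, compact, convex, and downward-closed. For example, $x_i$ may be the rate of a flow along a given path in a capacitated network. It may also be the scale of a job that uses several resources in known proportions. The benchmark $\SW$ is now taken over $\mathcal X$.

Recall that the VCG mechanism selects a welfare-maximizing allocation and charges each agent the loss she causes to the others. Fix the reports of the agents other than $i$. Let $W_i(x)$ be their maximum welfare when agent $i$ receives $x$, defined on the interval $[0,\bar x_i]$ of fractions that are feasible for her. The function $W_i$ is concave, non-increasing, and upper semicontinuous, and hence continuous. VCG gives agent $i$ a best choice under the convex non-decreasing pricing function $\tau_i(x)=W_i(0)-W_i(x)$. Her utility with valuation function $v$ is
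\[
U_i(v)=\max_{x\in[0,\bar x_i]}\{v(x)-\tau_i(x)\}=\int_0^{\bar x_i}(v'(x)-\tau_i'(x))^+\ud x .
\]

Our auction runs VCG with probability $1/2$. Otherwise, it runs VCG and also charges each agent $i$ the fee $U_i(s_i)$; if $U_i(v_i)<U_i(s_i)$, she receives and pays nothing. The outcome is feasible because $\mathcal X$ is downward-closed. The auction is truthful because each agent gets her best option from a menu that does not depend on her report.

\begin{theorem}\label{thm:convex}
For every such set $\mathcal X$ and agents with $\alpha$-strongly regular marginals, this auction has an expected revenue of at least $\SW/(8+8/\alpha)$.
\end{theorem}

\begin{proof}
Let $C=2+2/\alpha$ and let $\pi_i$ be the VCG payment of agent $i$. Condition on the other agents. Agent $i$ receives every point $x$ with $v_i'(x)>\tau_i'(x)$, so
\[
\E[\pi_i]\geq\int_0^{\bar x_i}\tau_i'(x)\Pr[v_i'(x)>\tau_i'(x)]\ud x .
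\]
At each $x$, apply Lemma~\ref{lem:tail} and then Lemma~\ref{lem:one}, with $\lambda=\tau_i'(x)$. Integrating as in (\ref{eq:super}), we get
\[
\E[U_i(v_i)]\leq C\Big(\E[\pi_i]+\E\big[\min\{U_i(v_i),U_i(s_i)\}\big]\Big).
\]
Let $\Rev_1$ and $\Rev_2$ be the expected revenues without and with fees. Removing the conditioning, summing over the agents, and using (\ref{eq:fee}) gives
\[
\SW=\sum_i\E[\pi_i+U_i(v_i)]\leq(1+C)\Rev_1+2C\,\Rev_2\leq4C\cdot\frac{\Rev_1+\Rev_2}{2}.\qedhere
\]
\end{proof}

For marginals with monotone hazard rate, letting $\alpha$ tend to $1$ gives a gap of at most $16$.

\section{Utility-maximizing agents: a doubly logarithmic gap}\label{sec:det}
We return to a single item and compare to $\DET$ without strong regularity.

\begin{theorem}\label{thm:loglog}
If all valuation functions belong to $\calV_\kappa$, then $\DET\leq\bigO(\ln\ln\kappa)\cdot B$. Hence, for regular marginals, $\DET$ is at most $\bigO(\ln\ln\kappa)$ times $\EA$ and at most $\bigO(\ln\ln\kappa)$ times the revenue of each mechanism of Section~\ref{sec:multi}.
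\end{theorem}

Fix $\lambda\geq0$ and an agent, whose index we drop. Let $L=\lceil\log_2(2\kappa)\rceil$ and $K=2L+1$. For $k\geq1$, let $J_k=(2^{-k},2^{-k+1}]$. For an interval $I\subseteq(0,1]$, define
\[
Y(I)=\int_Iv'(x)\,\one\{v'(x)>\lambda\}\ud x .
\]
We first bound the revenue from selling the points of $I$ as one package. The truncation in the proof follows Stein and Weiss~\cite{SW69}.

\begin{lemma}\label{lem:interval}
For every interval $I\subseteq(0,1]$ and every $T>0$,
\[
T\cdot\Pr[Y(I)\geq T]\leq\big(5+4\ln(4K)\big)\sum_{k\geq1}|I\cap J_k|\cdot R_{2^{-k}}(\lambda).
\]
\end{lemma}

\begin{proof}
Let $a_k$ be the $k$-th term of the sum, and let
\[
Z_k=|I\cap J_k|\cdot v'(2^{-k})\cdot\one\{v'(2^{-k})>\lambda\}.
\]
Then $Y(I)\leq\sum_kZ_k$, and $t\Pr[Z_k\geq t]\leq a_k$ for every $t>0$.

We claim that, for each $v\in\calV_\kappa$, at most $K$ of the terms $Z_k$ carry half of $\sum_kZ_k$. As in~\cite{CJK}, the IMOTV bound controls the early marginals. For $x\leq1/(2\kappa)$, we have $v(1)\leq xv'(0)+v'(x)\leq v(1)/2+v'(x)$, and so
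\begin{equation}\label{eq:early}
v'(x)\geq v'(0)/(2\kappa).
\end{equation}
If $Z_k=0$ for all $k\geq L$, the claim is clear. Otherwise, let $\ell$ be the smallest index with $\ell\geq L$ and $Z_\ell>0$. Keep the $K$ terms with $k<L$ or $\ell\leq k\leq\ell+L+1$. Suppose that some omitted term is positive. Then $I$ contains $J_{\ell+1}$, and $v'(2^{-\ell-1})>\lambda$. By (\ref{eq:early}), the omitted terms sum to at most
\[
2^{-\ell-L-1}v'(0)\leq2^{-\ell-1}\,\frac{v'(0)}{2\kappa}\leq Z_{\ell+1}.
\]
This proves the claim.

If $Y(I)\geq T$, the kept terms sum to at least $T/2$. Those below $T/(4K)$ contribute at most $T/4$. So either some $Z_k$ is at least $T$, or the terms that lie in $[T/(4K),T)$ sum to at least $T/4$. The first event has probability at most $\sum_ka_k/T$. For the second, observe that
\[
\E\Big[Z_k\cdot\one\Big\{\frac{T}{4K}\leq Z_k<T\Big\}\Big]\leq a_k+\int_{T/(4K)}^T\frac{a_k}{t}\ud t=a_k\big(1+\ln(4K)\big).
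\]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
Consider a deterministic truthful mechanism and fix the reports of all agents but one. This agent chooses a best option from a menu of pairs $(x,\pi)$ of a fraction and a payment. By individual rationality, we may add $(0,0)$ to the menu. We group the options by the scale of their payment, as is done in~\cite{HN19,CRTT22}. For each integer $j$, let $y_j$ be the supremum of the fractions offered at a payment below $2^j$, and let $I_j=(y_{j-1},y_{j+1}]$. Since $y_j$ is non-decreasing in $j$, each point belongs to at most two of these intervals.

Suppose that the agent chooses $(x,\pi)$ with $\pi>8\lambda x$, and let $j$ satisfy $2^j\leq\pi<2^{j+1}$. Then $x\leq y_{j+1}$ and $\lambda x<2^{j-2}$. She weakly prefers her choice to every option with a payment below $2^{j-1}$. By continuity, $v(x)-v(y_{j-1})\geq2^{j-1}$, and in particular $x>y_{j-1}$. The marginals that are at most $\lambda$ contribute at most $\lambda x$ to this difference. Hence, $Y(I_j)\geq2^{j-2}$.

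Let $c=5+4\ln(4K)$. Using Lemma~\ref{lem:interval}, we obtain
\begin{align*}
\E[\pi]&\leq8\lambda\,\E[x]+\sum_j2^{j+1}\Pr[Y(I_j)\geq2^{j-2}]\\
&\leq8\lambda\,\E[x]+16c\sum_{k\geq1}2^{-k}R_{2^{-k}}(\lambda)\leq8\lambda\,\E[x]+32c\int_0^1R_z(\lambda)\ud z .
\end{align*}
The last inequality holds because $R_z(\lambda)\geq R_{2^{-k}}(\lambda)$ for $z\in J_{k+1}$, and $|J_{k+1}|=2^{-k-1}$.

Now average over the other agents and sum over all agents. The allocated fractions sum to at most $1$, so $\DET\leq32c\,B(\lambda)$ for every $\lambda$. Since $c\in\bigO(\ln\ln\kappa)$, the first statement follows. The rest follows by Lemma~\ref{lem:EA} and the results of Section~\ref{sec:multi}.
\end{proof}

\subsection{A lower bound}
A bundle of $k$ equal-revenue items can earn about $\ln k$ times more than separate sales~\cite{HN17}. Our instance repeats this effect at many price levels. A menu can exploit all of the levels, while a single fee cannot.

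\begin{theorem}\label{thm:lower}
For every sufficiently large $\kappa$, there is an instance with a single agent, valuation functions in $\calV_\kappa$, and regular marginals, in which $\DET$ exceeds both $\EA$ and the revenue of every two-part tariff by a factor of $\Omega(\ln\ln\kappa)$.
\end{theorem}

\begin{proof}
Let $k$ be the largest integer with $(k+1)^{k^2}\leq\kappa$, so that $\ln k\in\Omega(\ln\ln\kappa)$. Split $(0,1]$ into $k^2$ consecutive \emph{blocks}, whose lengths satisfy $\varepsilon_{b+1}=(k+1)\varepsilon_b$. Then $1/\varepsilon_1\leq\kappa$. Divide the blocks into $k$ consecutive \emph{groups} of $k$ blocks each.

For $g\in[k]$, let $\delta_g=(k+1)^{-g}$ and $A_g=(\delta_g,(k+1)\delta_g]$. These intervals are disjoint, and $A_g$ consists of the $k$ cells $(t\delta_g,(t+1)\delta_g]$ with $t\in[k]$. Draw $\xi$ uniformly from $(0,1]$. If $b$ is the $\ell$-th block of group $g$, define $\xi_b$ as follows. When $\xi\notin A_g$, set $\xi_b=\xi$. When $\xi\in A_g$, obtain $\xi_b$ by shifting $\xi$ cyclically within $A_g$ by $\ell\delta_g$. The marginal on block $b$ is $1/(\varepsilon_b\xi_b)$, so the block has value $1/\xi_b$.

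The numbers $\xi_b$ are within a factor of $k+1$ of each other. Hence, the marginals are non-increasing and $v$ is concave. Also, $v'(0)=1/(\varepsilon_1\xi_1)\leq\kappa v(1)$. Each $\xi_b$ is uniform, so $1/G_x(p)=\max\{1,\varepsilon_bp\}$ on block $b$, and the marginals are regular. It follows that $R_x(0)=1/\varepsilon_b$ on block $b$, and $\EA\leq B(0)=k^2$.

Let $h=\sum_{t=1}^k\frac1{t+1}$. If $\xi\in A_g$, the blocks of group $g$ have their numbers $\xi_b$ in distinct cells. So this group has a value between $h/\delta_g$ and $k/\delta_g$. For each $g$, offer the first $g$ groups at a price of $h/\delta_g$. An agent with $\xi\in A_g$ weakly prefers option $g$ to every smaller option, so she pays at least $h/\delta_g$. Therefore,
\[
\DET\geq\sum_{g=1}^kk\delta_g\cdot\frac{h}{\delta_g}=k^2h .
\]

Finally, consider a two-part tariff. For $\xi\in A_g$, we have $1/\delta_g\leq(k+1)/\xi$, and hence
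\[
v(1)\leq\frac{k^2-k}{\xi}+\frac{k(k+1)}{\xi}=\frac{2k^2}{\xi}.
\]
For all other $\xi$, we have $v(1)=k^2/\xi$. So a fee $f$ earns at most $f\Pr[v(1)\geq f]\leq2k^2$. A price $p$ per unit earns at most $\int_0^1p\,G_x(p)\ud x\leq k^2$. Both ratios in the statement are thus at least $h/3\in\Omega(\ln k)$.
\end{proof}

In particular, strong regularity cannot be replaced by regularity in Theorem~\ref{thm:strong}.

\section{The proportional mechanism}\label{sec:kelly}
We consider the proportional mechanism with a \emph{reserve} $\rho>0$ and entry fees $f_i$. The agents decide simultaneously whether to enter and how much to bid. An agent who enters and bids $b_i\geq0$ pays $f_i+b_i$ and receives the fraction $b_i/(\rho+\sum_jb_j)$. An agent who stays out has $b_i=0$ and utility $0$.

Without fees, no constant guarantee is possible. Consider one agent with the fixed marginals $v'(x)=\min\{\kappa,1/x\}$, as in the lower bound of~\cite{CJK}. She faces the convex pricing function $\rho x/(1-x)$, so she pays at most $xv'(x)\leq1$ for the fraction $x$ she chooses. However, $\EA=v(1)=1+\ln\kappa$.

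\begin{theorem}\label{thm:kelly}
For any number of agents with regular marginals, there are a reserve and entry fees such that every mixed Bayes-Nash equilibrium of the proportional mechanism has an expected revenue of at least $B/24\geq\EA/24$.
\end{theorem}

\begin{proof}
Let $\lambda=B/3$. By Lemma~\ref{lem:sum}, either $\ld(\lambda)\geq1$ or $M(\lambda)>\lambda$. In each case, we choose $\rho\geq\lambda/8$ and show that every equilibrium has revenue at least $\rho$. Suppose, for contradiction, that some equilibrium has revenue below $\rho$. The competition $Q_i=\rho+\sum_{j\neq i}b_j$ faced by agent $i$ is then independent of $v_i$, with $Q_i\geq\rho$ and $\E[Q_i]\leq2\rho$.

\paragraph{Case 1: $\ld(\lambda)\geq1$.} Set $\rho=\lambda/8$ and charge no fees. Let $\hat b=\rho\,\lD(v_i,\lambda)$ and consider any bid $b<\hat b$. With either bid, agent $i$ receives at most $\hat b/\rho=\lD(v_i,\lambda)$, and her marginals below this point exceed $\lambda$. So raising her bid from $b$ to $\hat b$ increases her expected value by more than
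\[
\lambda\,\E\Big[\frac{(\hat b-b)\,Q_i}{(b+Q_i)(\hat b+Q_i)}\Big]\geq\lambda(\hat b-b)\,\E\Big[\frac1{4Q_i}\Big]\geq\frac{\lambda}{8\rho}(\hat b-b)=\hat b-b .
\]
Here we used $b\leq\hat b\leq Q_i$ and Jensen's inequality. Hence, she bids at least $\hat b$ in equilibrium. The revenue is at least $\rho\,\ld(\lambda)\geq\rho$, a contradiction.

\paragraph{Case 2: $M(\lambda)>\lambda$.} Set $\rho=\lambda/4$. By (\ref{eq:fee}), there are thresholds $t_i\geq0$ with
\[
\sum_it_i\Pr[u(v_i,\lambda)>t_i]\geq\lambda/2 .
\]
Set $f_i=t_i/2$. We use a deviation of the kind familiar from welfare analyses~\cite{ST13,CV16}. Let $x=D(v_i,\lambda)$, and suppose that agent $i$ enters and bids $2\rho x$. She receives at least $x\cdot2\rho/(2\rho+Q_i)$. By concavity and Jensen's inequality, her expected utility before the fee is at least
\[
v_i(x)\,\E\Big[\frac{2\rho}{2\rho+Q_i}\Big]-2\rho x\geq\frac{v_i(x)-\lambda x}{2}=\frac{u(v_i,\lambda)}{2}.
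\]
So she enters in equilibrium whenever $u(v_i,\lambda)>t_i$. The fees alone yield at least $\lambda/4=\rho$, a contradiction.
\end{proof}

By Theorems~\ref{thm:strong} and~\ref{thm:loglog}, the same equilibria earn an $\Omega(\alpha)$ fraction of $\SW$ under strong regularity, and an $\Omega(1/\ln\ln\kappa)$ fraction of $\DET$ under regularity.

\section{Extensions and open problems}\label{sec:open}
Our results apply to $m$ indivisible identical units and agents with decreasing marginal values. Their valuations interpolate to functions in $\calV_m$, and our tariffs sell whole units only. The blocks in Theorem~\ref{thm:lower} have lengths proportional to integers, so the gap between two-part tariffs and $\DET$ is $\Theta(\ln\ln m)$ in this setting. If there are several goods and valuations are additive across them, Theorems~\ref{thm:strong} and~\ref{thm:convex} apply to each good separately, with arbitrary correlation between goods. The proof of Theorem~\ref{thm:convex} also allows correlated agents. In that case, the marginals of $v_i$ must be strongly regular conditionally on the other agents, and $s_i$ must be drawn from the conditional distribution.

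Several questions remain. We have not optimized the constants, and the exact gap of two-part tariffs against $\EA$ is unknown. It would be interesting to extend Theorem~\ref{thm:loglog} to arbitrary convex constraints, where our guarantee currently needs strong regularity. Finally, Theorem~\ref{thm:kelly} uses the distributions to set the reserve and the fees. For identically distributed agents, can competition replace this information, so that a prior-free variant of the proportional mechanism has a constant revenue gap in every equilibrium?

\end{document}
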